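\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Combustion in Random Media via Growth Models]
{Homogenization for Combustion in Random Media via Lattice Growth Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhang and Zlato\v s that reaction-diffusion equations with random pure ignition reactions homogenize in dimensions $d\le 3$ when the reaction has a finite range of dependence. The proof also covers pure ignition reactions that are uniform limits of reactions with finite ranges of dependence, with no rate of approximation required. We run the equation for a long but fixed time and record which lattice points have burnt. This defines a monotone cellular automaton that follows the solutions up to a small relative error, and whose homogenization is elementary. The bound on the width of the transition zone and the passage from planar fronts to general initial data, both previously imported from other papers, are proved here as well.
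\end{abstract}

\maketitle

\section{Introduction}

Consider the equation
\begin{equation}\label{1.1}
u_t=\Delta u+f(x,u,\omega)
\end{equation}
on $(0,\infty)\times\bbR^d$, where $u\in[0,1]$ is a normalized temperature and $\omega$ describes a random combustible medium. The reaction $f\ge 0$ is of {\it ignition type}, so it is switched off at low temperatures and at $u=1$. A large enough hot region then grows linearly in time, which suggests looking at $u_\eps(t,x,\omega):=u(\eps^{-1}t,\eps^{-1}x,\omega)$. This function solves
\begin{equation}\label{1.2}
(u_\eps)_t=\eps\Delta u_\eps+\eps^{-1}f(\eps^{-1}x,u_\eps,\omega).
\end{equation}
{\it Homogenization} means that $u_\eps$ almost surely converges, as $\eps\to0$, to the characteristic function of a deterministic growing set, whose boundary moves with a speed $c^*(e)$ determined by its outer normal $e$. The level set form of this motion is
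\begin{equation}\label{1.3}
v_t=c^*\left(-\frac{\nabla v}{|\nabla v|}\right)|\nabla v|.
\end{equation}

In one dimension, deterministic speeds for stationary ergodic ignition reactions were found by Nolen and Ryzhik \cite{NR}. The multidimensional theory was built in three papers. Zlato\v s \cite{Zla} proved that the zone where $u$ passes from 0 to 1 has bounded width when $d\le3$, and that this can fail when $d\ge4$. Lin and Zlato\v s \cite{LZ} reduced homogenization to the existence of so-called exclusive front speeds in all directions, and settled the isotropic case. Using both of these works, Zhang and Zlato\v s \cite{ZZ} proved homogenization without isotropy for reactions with finite ranges of dependence and for certain limits of them. They later obtained a rate of convergence for convex initial sets \cite{ZZ2}.

The proof in \cite{ZZ} adapts a martingale method from the Hamilton-Jacobi papers \cite{ACS,AC} (see \cite{FI} for a recent application to forced mean curvature flow), and applies it directly to arrival times of solutions to \eqref{1.1}. This requires restarting a solution from its burnt set, which causes errors because $u$ is neither exactly 1 on this set nor exactly 0 off it. These errors have to be bounded by powers of the distance traveled, and then carried through all the probabilistic estimates.

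Here we keep the analysis and the probability apart. We fix a large time $\tau$, and let $\Phi(S)$ be the set of lattice points that burn by time $\tau$ when a fire is lit at the lattice points in $S$. After a cutoff, $\Phi$ is a monotone cellular automaton in a random environment. It can be restarted with no error and has a finite speed of propagation, so it homogenizes by a short argument. The PDE is needed only to show that $n$ steps of $\Phi$ correspond to time $(1+o(1))n\tau$, with $o(1)\to0$ as $\tau\to\infty$. No rate is needed in this comparison, because we let $\eps\to0$ first and $\tau\to\infty$ afterwards.

Most individual ingredients have precedents. Spreading was studied through the time-$\tau$ map of an equation by Weinberger \cite{Wei}. Martingale bounds on arrival times go back to Kesten \cite{Kes}. Gravner and Griffeath \cite{GG} combined them with approximate subadditivity \cite{dBE} to obtain half-space velocities for automata whose rules are resampled at each step. Subsections \ref{S4.1} and \ref{S4.2} follow their scheme, with the frozen environment handled as in \cite{ACS,AC,ZZ}. Subsection \ref{S4.3} is the monotone scheme argument of Barles and Souganidis \cite{BS}, in the level set form used for threshold dynamics in \cite{IPS,Song}. The estimates in Section \ref{S3} are essentially those of Zlato\v s \cite{Zla}, and our direct proof uses his two main ideas, an exponential weight and the heat produced by a chain of burning points. The supersolution in Lemma \ref{L.3.2} is the one from \cite{LZ,ZZ}. What we add is the reduction of \eqref{1.1} to an automaton with a fixed time step, and the short self-contained proof that it makes possible.

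\subsection{Hypotheses and Main Result}

We work in the setting of \cite{ZZ}. Let $(\Omega,\calF,\bbP)$ be a probability space on which $\bbR^d$ acts by measure-preserving bijections $\Upsilon_y$.

\begin{definition}\label{D.1.1}
A {\it stationary reaction} is a function $f:\bbR^d\times[0,1]\times\Omega\to[0,\infty)$ that is uniformly continuous in $(x,u)$, is measurable in $\omega$, and satisfies $f(x,u,\Upsilon_y\omega)=f(x+y,u,\omega)$. It has a {\it finite range of dependence} if there is $r<\infty$ such that the restrictions of $f$ to $U\times[0,1]$ and to $V\times[0,1]$ are independent whenever $U,V\subseteq\bbR^d$ satisfy $d(U,V)\ge r$.
\end{definition}

The first two hypotheses below are those of \cite{ZZ}. The second says that $f$ is a {\it pure ignition} reaction and restricts the dimension.

\smallskip
\begin{itemize}
\item[\textbf{(H1)}] $f$ is a stationary reaction, $M$-Lipschitz in $x$ and in $u$ for some $M\ge1$. For some $\theta_1\in(0,\frac12)$, $m_1>1$, and $\alpha_1>0$, it vanishes when $u\in[0,\theta_1]\cup\{1\}$, while on $[1-\theta_1,1)$ it is non-increasing in $u$ and at least $\alpha_1(1-u)^{m_1}$.
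\smallskip
\item[\textbf{(H2)}] $d\le3$, and with $\theta_{x,\omega}:=\sup\{\theta\ge0\,|\,f(x,\cdot,\omega)\equiv0\text{ on }[0,\theta]\}$, each $\eta>0$ satisfies
\[
\inf\left\{f(x,\theta_{x,\omega}+\eta,\omega)\,\big|\,(x,\omega)\in\bbR^d\times\Omega,\ \theta_{x,\omega}+\eta<1-\theta_1\right\}>0.
\]
\item[\textbf{(FR)}] For each $\delta>0$ there is a stationary reaction $g$ with a finite range of dependence such that $\|g-f\|_\infty\le\delta$.
\end{itemize}
\smallskip

Given an open $A\subseteq\bbR^d$ and a Lipschitz $c^*:\bbS^{d-1}\to(0,\infty)$, let $v$ be the viscosity solution to \eqref{1.3} with initial data
\begin{equation}\label{1.4}
v_0(x):=\arctan d(x,\bbR^d\setminus A)-\arctan d(x,A)
\end{equation}
(where $d(x,\emptyset):=\infty$), and let
\[
\Theta^{A,c^*}:=\{(t,x)\in(0,\infty)\times\bbR^d\,|\,v(t,x)>0\}.
\]
This is the set that appears in \cite{ZZ}, because any Lipschitz $v_0$ that is positive on $A$ and negative off $\overline A$ yields the same set (see \cite{BSS} and \cite[Theorem 5.3]{LZ}). For $r\ge0$ we write $B_r(A):=A\cup\{x\,|\,d(x,A)<r\}$ and $A^0_r:=A\setminus\overline{B_r(\partial A)}$.

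\begin{theorem}\label{T.1.2}
If $f$ satisfies \textbf{(H1)}, \textbf{(H2)}, and \textbf{(FR)}, then there are a Lipschitz function $c^*:\bbS^{d-1}\to(0,\infty)$ and an event $\Omega_0$ of probability 1 with the following property. Let $\omega\in\Omega_0$, let $A\subseteq\bbR^d$ be open, let $\Lambda>0$, and let $\psi(\eps)\ge 0$ converge to 0 as $\eps\to0$. Suppose that for each $\eps>0$, the function $u_\eps$ solves \eqref{1.2} and
\begin{equation}\label{1.5}
(1-\theta_1)\chi_{A^0_{\psi(\eps)}}\le u_\eps(0,\cdot+y_\eps,\omega)\le\chi_{B_{\psi(\eps)}(A)}+\psi(\eps)\chi_{\bbR^d\setminus B_{\psi(\eps)}(A)}
\end{equation}
for some $y_\eps\in B_\Lambda(0)$. Then
\[
\lim_{\eps\to0}u_\eps(\cdot,\cdot+y_\eps,\omega)=\chi_{\Theta^{A,c^*}}
\]
locally uniformly on $([0,\infty)\times\bbR^d)\setminus\partial\Theta^{A,c^*}$.
\end{theorem}

\noindent{\it Remarks.} 1. When $f$ itself has a finite range of dependence, this is the main theorem of \cite{ZZ} (Theorem 1.3 there). It also contains \cite[Theorem 1.4]{ZZ}, which assumes \textbf{(FR)} with an algebraic rate as well as a quantitative decrease of $f$ near $u=1$.
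\smallskip

2. Hypothesis \textbf{(H2)} serves only to prove Proposition \ref{P.3.1}, so the theorem holds in any dimension for reactions that satisfy \textbf{(H1)}, \textbf{(FR)}, and the conclusion \eqref{3.2} of that proposition. We do not reprove the generalizations in \cite[Theorems 1.7 and 1.8]{ZZ}, which assume a priori bounds on special solutions and allow approximation in probability, and we obtain no rate of convergence.

\subsection{Organization of the Paper}
Section \ref{S2} lists the standard facts we use and constructs solutions that increase in time. Section \ref{S3} proves two deterministic estimates for these solutions. Section \ref{S4}, which does not involve \eqref{1.1}, proves homogenization for lattice growth models. We compare \eqref{1.1} with such a model in Section \ref{S5}, and deduce Theorem \ref{T.1.2} in Section \ref{S6}.

\section{Preliminaries and Notation}\label{S2}

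Let $Q_r(S):=S+[-r,r]^d$ and $Q_r(x):=Q_r(\{x\})$, and let $G_t$ be the heat kernel on $\bbR^d$. We mostly drop $\omega$ from the notation, and write $u(t)$ for $u(t,\cdot)$. Outside of Section \ref{S4}, all constants depend only on $d$ and $f$ unless a subscript says otherwise. In particular, they never depend on $\omega$ or on the sets $S$ below. The positive constants $c,C$ may change from line to line.

Reactions are extended by 0 to $u\notin[0,1]$. Then $f$ is still $M$-Lipschitz, satisfies $0\le f\le M$, and is non-increasing in $u$ on $[1-\theta_1,\infty)$. By a solution we mean a bounded function satisfying Duhamel's formula. For any bounded reaction that is measurable in $x$ and Lipschitz in $u$, solutions are obtained by Picard iteration and obey the comparison principle. Solutions $0\le u\le1$ to \eqref{1.1} are classical for $t>0$, with $|u_t|+|\nabla u|\le C_{t_0}$ for $t\ge t_0>0$.

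We use the following basic facts about viscosity solutions to
\begin{equation}\label{2.1}
v_t=H(\nabla v),\qquad v(0)=v_0,
\end{equation}
where $v_0$ is bounded and Lipschitz, and $H$ is Lipschitz and positively 1-homogeneous (see \cite{CL,BSS}).
\begin{itemize}
\item[\textbf{(V1)}] There is a unique bounded Lipschitz solution, and it depends continuously on $H$ with respect to locally uniform convergence.
\item[\textbf{(V2)}] If $L$ is the Lipschitz constant of $H$, then a bounded Lipschitz subsolution and supersolution that are initially ordered on $\overline{B_{Lt}(x)}$ are also ordered at $(t,x)$.
\item[\textbf{(V3)}] If $v$ solves the equation, so does $\min\{v,0\}$. If $H(p)=c|p|$ with $c>0$, then $v(t,x)=\max_{|y-x|\le ct}v_0(y)$.
\end{itemize}
Finally, we use Azuma's inequality: a martingale $X_n$ with $|X_{n+1}-X_n|\le b$ satisfies $\bbP(|X_n-X_0|\ge s)\le2\exp(-s^2/2nb^2)$ for all $s>0$.

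Our first lemma is an elementary form of the parabolic Harnack inequality.

\begin{lemma}\label{L.2.1}
If $u_1\ge u_2$ solve \eqref{1.1} and $w:=u_1-u_2$, then
\begin{equation}\label{2.2}
e^{-Mt}G_t*w(0)\le w(t)\le e^{Mt}G_t*w(0).
\end{equation}
Moreover, for $0<s<t$ and $x,x'\in\bbR^d$ we have
\begin{equation}\label{2.3}
w(s,x')\le(t/s)^{d/2}\exp\left(2Mt+\frac{|x-x'|^2}{4(t-s)}\right)w(t,x).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $|w_t-\Delta w|\le Mw$. It implies the second because $\frac{|x-y|^2}{t}\le\frac{|x'-y|^2}{s}+\frac{|x-x'|^2}{t-s}$, and so $G_s(x'-y)\le(t/s)^{d/2}e^{|x-x'|^2/4(t-s)}G_t(x-y)$.
\end{proof}

Let $F(u):=\inf_{x,\omega}f(x,u,\omega)$. This function is Lipschitz and positive on $[1-\theta_1,1)$, so it is positive on $[\theta_2,1)$ for some $\theta_2\in(0,1-\theta_1)$. Take a non-increasing $q\in C^2(\bbR)$ that equals $1-\theta_1$ on $(-\infty,0]$ and satisfies $q(s)=(1-\theta_1)(1-s)_+^3$ wherever $q(s)<\theta_2$. For $L>0$ let $\varphi(x):=q(L^{-1}|x|-d)$. Then with $s:=L^{-1}|x|-d$ we have
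\[
\Delta\varphi(x)=L^{-2}\left(q''(s)+\frac{d-1}{s+d}\,q'(s)\right).
\]
This is non-negative where $\varphi<\theta_2$, and is $O(L^{-2})$ everywhere. We can therefore fix $L$ so large that $\Delta\varphi+F(\varphi)\ge0$ on $\bbR^d$. Note that $0\le\varphi\le1-\theta_1=\varphi(0)$, and that $\varphi$ is supported in $Q_{r_0}(0)$ for some $r_0\in\bbN$.

For $S\subseteq\bbZ^d$, let $u_S$ be the solution to \eqref{1.1} with initial data
\[
\varphi_S:=\max_{z\in S}\varphi(\cdot-z)\qquad(\text{with }\varphi_\emptyset:=0).
\]
Part (ii) of the next lemma is a classical result of Aronson and Weinberger \cite{AW}.

\begin{lemma}\label{L.2.2}
(i) Each $u_S$ is non-decreasing in $t$.

(ii) As $t\to\infty$, we have $u_{\{z\}}(t,z+\cdot)\to1$ locally uniformly on $\bbR^d$, and uniformly in $(z,\omega)$.

(iii) There is $\eta_0\in(0,\frac14\theta_1)$ such that if $u_S(t,x)\ge1-3\eta_0$, then $u_S(t)\ge\varphi(\cdot-z)$ for each $z\in\bbZ^d\cap Q_1(x)$.
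\end{lemma}

\begin{proof}
(i) Each $\varphi(\cdot-z)$ is a subsolution, so $u_S(h)\ge\varphi_S=u_S(0)$ for all $h\ge0$. Now apply the comparison principle.

(ii) It suffices to consider the solution to $w_t=\Delta w+F(w)$ with $w(0)=\varphi$. It increases to a stationary solution $w_\infty\in(0,1]$. The set of $y\in\bbR^d$ such that $w_\infty\ge\varphi(\cdot-y)$ contains 0 and is closed. It is also open, by the strong maximum principle and because $\varphi$ has compact support. Hence $w_\infty\ge1-\theta_1$, and comparison with the ODE $U'=F(U)$ yields $w_\infty\equiv1$. The convergence is locally uniform by Dini's theorem.

(iii) Apply Lemma \ref{L.2.1} to $1-u_S$. If $3\eta_0<e^{-M}\theta_1$, then \eqref{2.2} forces $t\ge1$. Then (i) and \eqref{2.3}, with time counted from $t-1$, show for all $x'\in Q_{r_0+1}(x)$ that
\[
1-u_S(t,x')\le1-u_S(t-\tfrac12,x')\le C(1-u_S(t,x))\le3C\eta_0.
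\]
It remains to take $\eta_0$ so small that $3C\eta_0\le\theta_1$.
\end{proof}

By (i) and (ii), there is $K\ge1$ such that
\begin{equation}\label{2.4}
u_S(t)\ge1-\eta_0\quad\text{on }Q_{r_0+1}(S)\qquad\text{for all }t\ge K\text{ and }S\subseteq\bbZ^d.
\end{equation}
For $S\neq\emptyset$, define the {\it arrival time} $T_S(x):=\inf\{t\ge0\,|\,u_S(t,x)\ge1-\eta_0\}$. From (iii) and \eqref{2.4} we see that $T_S\le T_S(x)+K$ on $Q_1(x)$. Iterating this, we obtain
\begin{equation}\label{2.5}
T_S(y)\le T_S(x)+K(|x-y|+1)\quad\text{for all }x,y\in\bbR^d,\qquad\text{and}\qquad T_S\le K\text{ on }Q_{r_0}(S).
\end{equation}

The last preliminary lemma says that once a point starts burning, it keeps burning until the arrival time.

\begin{lemma}\label{L.2.3}
For each $\zeta>0$ there is $\xi_\zeta>0$ such that if $f(x,u,\omega)\ge\zeta$ and $u\le u'\le1-\eta_0$, then $f(x,u',\omega)\ge\xi_\zeta$.
\end{lemma}

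\begin{proof}
Any such $u'$ is at least $\theta_{x,\omega}+\zeta/M$. So if the claim fails, there are $x_n,\omega_n$, and $u_n'\le1-\eta_0$ such that $f(x_n,u_n',\omega_n)\to0$ and $u_n'-\theta_{x_n,\omega_n}\to\eta>0$. Since $F>0$ on $[\theta_2,1-\eta_0]$, we have $u_n'<\theta_2$, and hence $\theta_{x_n,\omega_n}+\eta<1-\theta_1$, for all large $n$. But $f(x_n,\theta_{x_n,\omega_n}+\eta,\omega_n)\to0$, which contradicts \textbf{(H2)}.
\end{proof}

\section{Width of the Transition Zone and Stability}\label{S3}

We first show that $u_S$ is small at any point until shortly before the arrival time there. The reason is that a warm point far ahead of the front must have been reached along a chain of burning points, and for $d\le3$ a long such chain would raise the temperature above 1.

\begin{proposition}\label{P.3.1}
There are $\kappa,C>0$ such that for all $\emptyset\neq S\subseteq\bbZ^d$ and $(t,y)\in[0,\infty)\times\bbR^d$,
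\begin{equation}\label{3.1}
u_S(t,y)\le Ce^{\kappa(t-T_S(y))}.
\end{equation}
Consequently, for each $\eta>0$ there is $s_\eta>0$ such that
\begin{equation}\label{3.2}
u_S(t,x)\ge\eta\qquad\Longrightarrow\qquad u_S(t+s_\eta)\ge1-\eta\quad\text{on }Q_1(x).
\end{equation}
\end{proposition}

\begin{proof}
The second claim follows from the first and Lemma \ref{L.2.2}, so we only prove \eqref{3.1}. Write $u:=u_S$ and $T:=T_S$. Let $a:=\frac1{16K}$, $\kappa:=\frac aK=16a^2$, and $W(x):=\exp\sqrt{1+a^2|x|^2}$. Then
\[
a|x|\le\ln W(x)\le1+a|x|\qquad\text{and}\qquad\Delta W\le(d+1)a^2W\le\frac\kappa4W.
\]
For $y\in\bbR^d$ let
\[
m_y(t):=\max_{x\in\bbR^d}\frac{u(t,x)}{W(x-y)}.
\]
This function is positive, continuous, and non-decreasing on $[0,\infty)$, and locally Lipschitz on $(0,\infty)$. Call a time $t>0$ {\it active} (for $y$) if $f(x,u(t,x))\ge\frac\kappa4u(t,x)$ at some maximizer $x$. Note that then $u(t,x)>\theta_1$. At any maximizer we have $\Delta u\le\frac\kappa4u$, and also $m_y'/m_y=u_t/u$ if $m_y'(t)$ exists. Therefore
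\begin{equation}\label{3.3}
(\ln m_y)'\le\frac\kappa2\qquad\text{at almost every time that is not active.}
\end{equation}

Fix any $t^*>0$ and consider the maximal delay
\[
D:=\sup\{T(x)-t\,|\,t\in[0,t^*]\text{ and }u(t,x)\ge\theta_1\}\ge0.
\]
It is finite by \eqref{2.5}, because \eqref{2.2} keeps all such $x$ within a bounded distance of $S$.
\smallskip

{\it Step 1.} We claim that for all $y\in\bbR^d$ and $t\in[0,t^*]$,
\begin{equation}\label{3.4}
m_y(0)\le e^{1-\kappa T(y)}\qquad\text{and}\qquad m_y(t)\le e^{1+\kappa(t+D-T(y))}.
\end{equation}
Indeed, \eqref{2.5} shows that any maximizer $x$ satisfies
\[
m_y(t)\le e^{-a|x-y|}\le e^{a+\kappa(T(x)-T(y))}.
\]
If $t=0$, then $x\in Q_{r_0}(S)$ and so $T(x)\le K$. If $t$ is active, we can choose $x$ with $u(t,x)>\theta_1$, and so $T(x)\le t+D$. This proves \eqref{3.4} at time 0 and at all active times, and by continuity also at their limits. Then \eqref{3.3} extends it to the remaining times.

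Since $u(t,y)\le e\,m_y(t)$, it now suffices to bound $D$ by a constant independent of $t^*$. We may thus assume that $D$ is larger than any given constant.
\smallskip

{\it Step 2.} We next find a chain of burning points. Pick $\bar t\le t^*$ and $y$ such that $u(\bar t,y)\ge\theta_1$ and $T(y)\ge\bar t+D-1$. Let $Y:=-\ln m_y$ and $Y_0:=1+|\ln\theta_1|$. The function $Y$ is continuous and non-increasing, and the choice of $(\bar t,y)$ and \eqref{3.4} yield
\[
Y(\bar t)\le Y_0,\qquad Y(0)\ge\kappa D-2,\qquad Y(t)\ge\kappa(\bar t-t)-2\quad\text{for }t\in[0,\bar t].
\]
So for each integer $j\in[Y_0,\kappa D-2]$ there is $t_j\in[0,\bar t]$ with $Y(t_j)=j$. These times decrease in $j$, and $\bar t-t_j\le(j+2)/\kappa$.

Let $J\in[Y_0,\kappa D-2]$ be an integer. The intervals $(t_{j+1},t_j)$ with $Y_0\le j<J$ have total length at most $(J+2)/\kappa$. By \eqref{3.3}, each one that contains no active time has length at least $2/\kappa$. Hence at least $\frac J2-Y_0-2$ of them contain an active time. For each such $j$ we obtain a time $t_j'\le\bar t$ and a maximizer $x_j$ at that time such that
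\begin{equation}\label{3.5}
f(x_j,u(t_j',x_j))\ge\frac{\kappa\theta_1}4\qquad\text{and}\qquad j-Y_0\le a|x_j-y|\le j+1.
\end{equation}
The second claim holds because $\ln W(x_j-y)=Y(t_j')+\ln u(t_j',x_j)$ and $u(t_j',x_j)\in[\theta_1,1]$. It shows that no point lies in more than $C$ of the balls $B_1(x_j)$. Taking $J:=\lfloor a(r-1)\rfloor$, we also see that $B_r(y)$ contains at least $cr$ of these balls whenever $C\le r\le\sqrt D$.
\smallskip

{\it Step 3.} If $|x_j-y|\le\sqrt D$, then \eqref{2.5} yields
\[
T(x_j)\ge\bar t+D-1-K(\sqrt D+1)>\bar t+\frac D2.
\]
So for all $t\in[\bar t+1,\bar t+\frac D2]$ we have $u(t_j',x_j)\le u(t,x_j)\le1-\eta_0$, and then $f(x_j,u(t,x_j))\ge c$ by \eqref{3.5} and Lemma \ref{L.2.3}. Since $x\mapsto f(x,u(t,x))$ is $C$-Lipschitz for $t\ge1$, it follows that
\[
\int_{B_r(y)}f(x,u(t,x))\,dx\ge cr\qquad\text{for }C\le r\le\sqrt D\text{ and }t\in[\bar t+1,\bar t+\tfrac D2].
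\]
We have $G_s\ge cs^{-d/2}$ on $B_{\sqrt s}(0)$, so Duhamel's formula gives
\[
1\ge u(\bar t+\tfrac D2,y)\ge\int_C^{D/2-1}\int_{B_{\sqrt s}(y)}G_s(y-x)\,f\big(x,u(\bar t+\tfrac D2-s,x)\big)\,dx\,ds\ge c\int_C^{D/2-1}s^{(1-d)/2}\,ds.
\]
The last integral diverges as $D\to\infty$ because $d\le3$. Hence $D\le C$.
\end{proof}

The second estimate says that adding a small temperature everywhere increases the speed of propagation only by a factor close to 1.

\begin{lemma}\label{L.3.2}
There is $C_*>0$, and for each $\eta\in(0,\eta_0]$ there is $t_\eta>0$, such that the following holds with $\lambda_\eta:=1+C_*\eta$. If $0\le w\le1$ solves \eqref{1.1} and $w(0)\le\eta$ outside of $Q_{r_0}(S)$ for some $S\subseteq\bbZ^d$, then
\[
w(t)\le u_S(\lambda_\eta t+t_\eta)+\eta\qquad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
Let $u:=u_S$ and $s_*:=s_{\theta_1/4}$. Suppose that $t\ge s_*+1$ and $u(t,x)\in[\frac12\theta_1,1-\theta_1]$. Then $u(t-s_*,x)<\frac14\theta_1$ by \eqref{3.2}, so $u_t(s,x)\ge\theta_1/4s_*$ for some $s\in(t-s_*,t)$. Apply \eqref{2.3} to $u(\cdot+h,\cdot)-u\ge0$, with $x'=x$ and time counted from $s-1$. Dividing by $h$ and letting $h\to0^+$ yields $u_t(s,x)\le Cu_t(t,x)$. Hence $u_t(t,x)\ge\mu$ at all such $(t,x)$, for some constant $\mu>0$.

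Let $C_*:=M/\mu$, and use Lemma \ref{L.2.2} to find $t_\eta\ge s_*+1$ such that $u(t_\eta)\ge1-\eta$ on $Q_{r_0}(S)$. Then $\bar u(t,x):=u(\lambda_\eta t+t_\eta,x)+\eta$ satisfies $\bar u(0)\ge w(0)$ and
\[
\bar u_t-\Delta\bar u-f(x,\bar u)=C_*\eta u_t+f(x,u)-f(x,u+\eta),
\]
with $u$ and $u_t$ evaluated at $(\lambda_\eta t+t_\eta,x)$. Where $u\in[\frac12\theta_1,1-\theta_1]$, the right-hand side is at least $C_*\eta\mu-M\eta=0$. Elsewhere it is non-negative because $u_t\ge0$ and $f(x,u+\eta)\le f(x,u)$. The comparison principle finishes the proof.
\end{proof}

\section{Fluctuations and Propagation Speeds for Growth Models}\label{S4}

In this section all sets are subsets of $\bbZ^d$, and $Q_r(S)$ stands for $Q_r(S)\cap\bbZ^d$.

\begin{definition}\label{D.4.1}
Let $R\in\bbN$, and for each $z\in\bbZ^d$ let $\pi_z$ be a random non-decreasing function from the subsets of $Q_R(0)$ to $\{0,1\}$, called the {\it rule} at $z$. The random map
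\[
\Phi(S):=\big\{z\in\bbZ^d\,\big|\,\pi_z\big((S-z)\cap Q_R(0)\big)=1\big\}
\]
is a {\it growth model with radius $R$} if
\begin{itemize}
\item[(a)] $Q_1(S)\subseteq\Phi(S)\subseteq Q_R(S)$ for all $S$ and $\omega$;
\item[(b)] the law of $\{\pi_z\}_{z\in\bbZ^d}$ is invariant under shifts of $\bbZ^d$, and there is $\rho\in\bbN$ such that the rules in any set $U$ are independent of the rules outside of $Q_\rho(U)$.
\end{itemize}
\end{definition}

Such a map is monotone, and whether $z\in\Phi^n(S)$ depends on $S$ only through $S\cap Q_{Rn}(z)$. We let $\Phi$ act on functions $\phi:\bbZ^d\to\bbR$ via their super-level sets, that is,
\[
(\Phi\phi)(z):=\max\{b\in\bbR\,|\,z\in\Phi(\{\phi\ge b\})\}.
\]
Then $\{\Phi^n\phi\ge b\}=\Phi^n(\{\phi\ge b\})$, and $\Phi(a\phi+b)=a\Phi\phi+b$ for $a\ge0$. Moreover, (a), monotonicity, and locality yield
\begin{equation}\label{4.1}
\max_{Q_1(z)}\phi\le\Phi\phi(z)\le\max_{Q_R(z)}\phi
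\qquad\text{and}\qquad
\Phi^n\phi(z)-\Phi^n\tilde\phi(z)\le\max_{Q_{Rn}(z)}(\phi-\tilde\phi).
\end{equation}
We write $\ell_p(z):=p\cdot z$. The goal of this section is the following result.

\begin{proposition}\label{P.4.2}
For each growth model $\Phi$ with radius $R$, there is a deterministic, positively 1-homogeneous, $R\sqrt d$-Lipschitz function $H:\bbR^d\to\bbR$ with $H(p)\ge|p|$, such that the following hold almost surely.

(i) For all $p\in\bbR^d$ and $\Lambda>0$,
\[
\lim_{n\to\infty}\,\max_{|z|\le\Lambda n}\left|\frac{\Phi^n\ell_p(z)-\ell_p(z)}n-H(p)\right|=0.
\]

(ii) For each bounded Lipschitz $v_0$, the solution $v$ to \eqref{2.1} satisfies
\[
\Phi^{n_\eps}[v_0(\eps\,\cdot)](z_\eps)\to v(t,x)\qquad\text{whenever }\eps\to0\text{ and }(\eps n_\eps,\eps z_\eps)\to(t,x).
\]
\end{proposition}

In the rest of this section, constants may depend on $d,R,\rho$.

\subsection{Fluctuations of Arrival Times}\label{S4.1}
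For $S\neq\emptyset$ let $N(z,S):=\min\{n\ge0\,|\,z\in\Phi^n(S)\}$. It is non-increasing in $S$, and $Q_r(S)\subseteq\Phi^r(S)$ shows that
\begin{equation}\label{4.2}
0\le N(z,S)-N(z,Q_r(S))\le r\qquad\text{for }r\in\bbN.
\end{equation}
If $S$ intersects $Q_L(z)$ for some $L\in\bbN$, then (a) and locality yield
\begin{equation}\label{4.3}
N(z,S)=N(z,S\cap Q_{RL}(z))\le L.
\end{equation}

\begin{lemma}\label{L.4.3}
If $L\in\bbN$ and $S$ intersects $Q_L(z)$, then for all $s>0$,
\[
\bbP\big(|N(z,S)-\bbE N(z,S)|\ge s\big)\le2e^{-cs^2/L}.
\]
\end{lemma}

\begin{proof}
By \eqref{4.3}, we may assume that $S$ is finite. Let $N:=N(z,S)$ and $S_n:=\Phi^n(S)$, and let $\calG_n$ be the finite $\sigma$-algebra generated by $S_0,\dots,S_n$. The martingale $X_n:=\bbE[N\,|\,\calG_n]$ has $X_0=\bbE N$ and $X_L=N$. Let $r:=R+\rho$, and let $V(U):=\bbE N(z,U)$ for deterministic sets $U$.

Consider an atom of $\calG_n$ with positive probability, say
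\[
E=\{S_i=U_i\text{ for }i\le n\}=\bigcap_{i<n}\{\Phi(U_i)=U_{i+1}\}\qquad(U_0=S).
\]
By (a), this event is determined by the rules in $Q_R(U_n)$. On the other hand, $N(z,Q_r(U_n))$ is determined by the rules outside of $Q_r(U_n)$, because the sites inside stay occupied whatever their rules are. It is therefore independent of $E$, and \eqref{4.2} yields
\[
\big|\bbE[N(z,U_n)\,|\,E]-V(U_n)\big|\le r.
\]
Since $N=\min\{N,n\}+N(z,S_n)$ and $\min\{N,n\}$ is $\calG_n$-measurable, we obtain
\[
|X_n-\min\{N,n\}-V(S_n)|\le r.
\]
Finally, $S_n\subseteq S_{n+1}\subseteq Q_R(S_n)$ and \eqref{4.2} show that $|V(S_{n+1})-V(S_n)|\le R$. Hence we have $|X_{n+1}-X_n|\le2r+R+1$, and Azuma's inequality applies.
\end{proof}

\subsection{Convergence of the Mean Arrival Times}\label{S4.2}
Fix $p\in\bbS^{d-1}$, and for $l>0$ let
\[
P_l:=\{z\in\bbZ^d\,|\,p\cdot z\ge l\}\qquad\text{and}\qquad\bar N(l):=\bbE N(0,P_l).
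\]
Then $\bar N$ is non-decreasing. Since $P_l$ intersects $Q_{\lceil l\rceil}(0)$, we have $\frac l{R\sqrt d}\le N(0,P_l)\le\lceil l\rceil$.

\begin{lemma}\label{L.4.4}
The limit $\nu(p):=\lim_{l\to\infty}\bar N(l)/l$ exists, and so it lies in $[\frac1{R\sqrt d},1]$.
\end{lemma}

\begin{proof}
Let $l\le m\le2l$ be positive integers, $Z:=P_m\cap Q_{Rm}(0)$, and $\sigma:=\max_{z\in Z}N(z,z+P_l)\le l$. Since $z+P_l\subseteq P_{l+m}$ for each $z\in Z$, we have $Z\subseteq\Phi^\sigma(P_{l+m})$. So by \eqref{4.3},
\[
N(0,P_{l+m})\le\sigma+N(0,Z)=\sigma+N(0,P_m).
\]
Each $N(z,z+P_l)$ has the same law as $N(0,P_l)$, and $Z$ has at most $Cl^d$ elements. Lemma \ref{L.4.3} with $s=l^{2/3}$ thus gives $\bbE\sigma\le\bar N(l)+l^{2/3}+Cl^{d+1}e^{-cl^{1/3}}$. Hence there is $C_1>0$ such that
\[
\bar N(l+m)\le\bar N(l)+\bar N(m)+C_1l^{2/3}.
\]

Let $\tilde N(l):=\bar N(l)+3C_1l^{2/3}$. Since $l^{2/3}+m^{2/3}-(l+m)^{2/3}\ge(2-2^{2/3})l^{2/3}\ge\frac13l^{2/3}$, we have $\tilde N(l+m)\le\tilde N(l)+\tilde N(m)$ whenever $l\le m\le2l$. Splitting $k$ into $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$, we obtain by induction that $\tilde N(kl)\le k\tilde N(l)$ for all $k,l\in\bbN$. As $\bar N$ is non-decreasing, it follows that
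\[
\limsup_{s\to\infty}\frac{\bar N(s)}s\le\inf_{l\in\bbN}\frac{\tilde N(l)}l\le\liminf_{s\to\infty}\frac{\bar N(s)}s.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{P.4.2}}\label{S4.3}
Let $H(p):=|p|/\nu(p/|p|)$ and $H(0):=0$.

(i) For a unit vector $p$ and $l>0$, we have $\Phi^n\ell_p(z)\ge\ell_p(z)+l$ precisely when $N(z,z+P_l)\le n$. Take $l:=(1\pm\delta)nH(p)$ with $\delta\in(0,1)$, so that $\bar N(l)=(1\pm\delta)n+o(n)$. Then Lemma \ref{L.4.3} shows that for all large $n$ and all $z$,
\[
\bbP\big(|\Phi^n\ell_p(z)-\ell_p(z)-nH(p)|>\delta nH(p)\big)\le4e^{-c_\delta n}.
\]
Only $O(n^d)$ sites $z$ are involved in (i), so the Borel-Cantelli Lemma and homogeneity prove (i) almost surely for each fixed $p\in\bbR^d$. By \eqref{4.1}, the function $p\mapsto\frac1n(\Phi^n\ell_p(z)-\ell_p(z))$ is $R\sqrt d$-Lipschitz. Hence so is $H$, and (i) holds for all $p$ on the event that it holds for all rational $p$.

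(ii) Fix $\omega$ in this event and let $\phi_n:=\Phi^n[v_0(\eps\,\cdot)]$. The first claim in \eqref{4.1} yields $0\le\phi_1-\phi_0\le C_{v_0}\eps$, and then the second yields $0\le\phi_{n+1}-\phi_n\le C_{v_0}\eps$ for all $n$. For $z'\in Q_1(z)$ we then also have
\[
\phi_n(z')\le\phi_{n+1}(z)\le\phi_n(z)+C_{v_0}\eps.
\]
So the functions $(\eps n,\eps z)\mapsto\phi_n(z)$ are bounded and Lipschitz, uniformly in $\eps$. By the Arzel\`a-Ascoli Theorem and \textbf{(V1)}, it suffices to show that each of their locally uniform limits $v$ along a sequence $\eps\to0$ solves \eqref{2.1}. Clearly $v(0)=v_0$.

Suppose that a $C^1$ function touches $v$ from above at $(t,x)$ with $t>0$, and let $b$ and $p$ be its time derivative and spatial gradient there. Then as $h\to0^+$,
\[
v(t-h,x')\le v(t,x)-bh+p\cdot(x'-x)+o(h)\qquad\text{for }x'\in x+[-2Rh,2Rh]^d.
\]
Fix a small $h$, let $k:=\lfloor(t-h)/\eps\rfloor$ and $n:=\lfloor h/\eps\rfloor$, and let $z$ be a lattice point nearest to $x/\eps$. Up to an error that vanishes as $\eps\to0$, we have $\phi_k\le v(t,x)-bh+o(h)+\eps(\ell_p-\ell_p(z))$ on $Q_{Rn}(z)$. By \eqref{4.1}, up to the same error,
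\[
\phi_{k+n}(z)\le v(t,x)-bh+o(h)+\eps\big(\Phi^n\ell_p(z)-\ell_p(z)\big).
\]
Letting $\eps\to0$ and using (i), we obtain $0\le-bh+hH(p)+o(h)$. Hence $b\le H(p)$, so $v$ is a viscosity subsolution. The same argument with all inequalities reversed shows that it is a supersolution.\qed

\section{Approximation of Solutions by Growth Models}\label{S5}

We now return to \eqref{1.1}, and recall $\lambda_\eta=1+C_*\eta$ from Lemma \ref{L.3.2}.

\begin{proposition}\label{P.5.1}
For each $\eta\in(0,\frac12\eta_0]$, there are $\tau\ge1$ and a growth model $\Phi$ with radius at most $C\tau$ (with $C$ independent of $\eta$) such that the following hold for all $\omega\in\Omega$, $S\subseteq\bbZ^d$, $n\in\bbN$, and all solutions $0\le w\le1$ to \eqref{1.1}.

(i) If $w(0)\ge\varphi_S$, then $w(n\tau)\ge\varphi_{\Phi^n(S)}$.

(ii) If $w(0)\le\eta$ outside of $Q_{r_0}(S)$, then $w(t)\le2\eta$ outside of $Q_{r_0}(\Phi^n(S))$ whenever $\lambda_\eta^3t\le(n-1)\tau$.
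\end{proposition}

\begin{proof}
Write $\lambda:=\lambda_\eta>1$, and fix $\tau\ge K$ so large that with $\tau':=\lambda^{-2}\tau$ we have
\begin{equation}\label{5.1}
\lambda(\tau'+s_\eta)+t_\eta\le\tau,\qquad t_\eta\le\tau',\qquad2d(1+M\tau)e^{-3M\tau}\le\frac{\eta_0}2.
\end{equation}
Then use \textbf{(FR)} to find $g$ with a finite range of dependence such that $\tau e^{M\tau}\|g-f\|_\infty\le\frac12\eta_0$. We may assume that $g$ is $M$-Lipschitz in $u$. Indeed, replacing it by $\inf_{u'\in\bbR}\{g(x,u',\omega)+M|u-u'|\}$ preserves stationarity and the range of dependence, and does not increase $\|g-f\|_\infty$ because $f$ is $M$-Lipschitz.

Let $R:=r_0+\lceil4M\tau\rceil$. For $z\in\bbZ^d$ and $S\subseteq\bbZ^d$, let $\tilde u$ solve the localized problem
\[
\tilde u_t=\Delta\tilde u+\chi_{Q_R(z)}(x)\,g(x,\tilde u,\omega),\qquad\tilde u(0)=\varphi_{S\cap Q_R(z)},
\]
and declare that $z\in\Phi(S)$ if and only if $\tilde u(\tau,z)\ge1-2\eta_0$. This defines a rule $\pi_z$, which is non-decreasing by the comparison principle. Picard iteration shows that $\pi_z$ is measurable with respect to the restriction of $g$ to $Q_R(z)\times[0,1]$, and $\pi_z(\omega)=\pi_0(\Upsilon_z\omega)$. So Definition \ref{D.4.1}(b) holds.

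Let $E:=\bbR^d\setminus Q_{R-r_0}(z)$. The initial data for $\tilde u$ and $u_S$ differ by at most $\chi_E$, and the reaction terms differ by at most $M|\tilde u-u_S|+\|g-f\|_\infty+M\chi_E$. For $s\in(0,\tau]$ we have
\[
(G_s*\chi_E)(z)\le2d\,e^{-(R-r_0)^2/4\tau}\le2d\,e^{-4M\tau}.
\]
Iterating Duhamel's formula therefore yields
\[
|\tilde u(\tau,z)-u_S(\tau,z)|\le e^{M\tau}\left(\tau\|g-f\|_\infty+2d(1+M\tau)e^{-4M\tau}\right)\le\eta_0.
\]
Hence for all $S\subseteq\bbZ^d$,
\begin{equation}\label{5.2}
\{z\in\bbZ^d\,|\,u_S(\tau,z)\ge1-\eta_0\}\subseteq\Phi(S)\subseteq\{z\in\bbZ^d\,|\,u_S(\tau,z)\ge1-3\eta_0\}.
\end{equation}
The first inclusion and \eqref{2.4} show that $Q_1(S)\cap\bbZ^d\subseteq\Phi(S)$. The second shows that $\Phi(\emptyset)=\emptyset$, and so $\Phi(S)\subseteq Q_R(S)$. Thus $\Phi$ is a growth model with radius $R$.

(i) The second inclusion in \eqref{5.2} and Lemma \ref{L.2.2}(iii) yield $u_S(\tau)\ge\varphi_{\Phi(S)}$ for every $S$. The claim follows by induction and the comparison principle.

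(ii) Let $S_n:=\Phi^n(S)$. We first show by induction that
\begin{equation}\label{5.3}
u_S(n\tau')\le\eta\qquad\text{outside of }Q_{r_0}(S_n).
\end{equation}
This is clear for $n=0$, so assume it holds for some $n\ge0$. Suppose that $u_S((n+1)\tau',x)>\eta$, and pick $z\in\bbZ^d\cap Q_1(x)$. We apply \eqref{3.2}, then Lemma \ref{L.3.2} with the solution $u_S(n\tau'+\cdot,\cdot)$ and the set $S_n$, and finally \eqref{5.1}, to obtain
\[
1-\eta\le u_S(n\tau'+\tau'+s_\eta,z)\le u_{S_n}\big(\lambda(\tau'+s_\eta)+t_\eta,z\big)+\eta\le u_{S_n}(\tau,z)+\eta.
\]
Since $2\eta\le\eta_0$, \eqref{5.2} yields $z\in S_{n+1}$. So $x\in Q_{r_0}(S_{n+1})$, and \eqref{5.3} is proved.

If now $\lambda^3t\le(n-1)\tau$, then $\lambda t+t_\eta\le n\tau'$ by \eqref{5.1}. Lemma \ref{L.3.2} then gives $w(t)\le u_S(n\tau')+\eta$, and (ii) follows from \eqref{5.3}.
\end{proof}

\section{Deterministic Front Speeds and Proof of Theorem \ref{T.1.2}}\label{S6}

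For $k\in\bbN$ let $\eta_k:=\eta_0/2k$ and $\lambda_k:=\lambda_{\eta_k}$, so that $\lambda_k\to1$. Let $\tau_k$ and $\Phi_k$ be from Proposition \ref{P.5.1} with $\eta=\eta_k$, and denote by $\tau_kH_k$ the function that Proposition \ref{P.4.2} associates to $\Phi_k$. Then the $H_k$ are Lipschitz uniformly in $k$. Let $\Omega_0$ be an event of probability 1 on which the conclusions of Proposition \ref{P.4.2} hold for all the $\Phi_k$, and fix any $\omega\in\Omega_0$.

\subsection{Front Speeds}
Let $j,k,m\in\bbN$ and $n:=\lceil\lambda_k^3m\tau_j/\tau_k\rceil+1$. If $z\in\Phi_j^m(S)$, then Proposition \ref{P.5.1}(i) for $\Phi_j$ gives $u_S(m\tau_j,z)\ge1-\theta_1>2\eta_k$. Hence $z\in Q_{r_0}(\Phi_k^n(S))$ by Proposition \ref{P.5.1}(ii) for $\Phi_k$. This shows that $\Phi_j^m(S)\subseteq\Phi_k^{n+r_0}(S)$ for all $S$, and so
\[
\Phi_j^m\ell_p(0)\le\Phi_k^{n+r_0}\ell_p(0).
\]
Dividing by $m\tau_j$ and letting $m\to\infty$, we obtain $H_j\le\lambda_k^3H_k$. Therefore $H:=\sup_jH_j$ satisfies
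\[
H_k\le H\le\lambda_k^3H_k\qquad\text{for all }k.
\]
So $H_k\to H$ locally uniformly, and $H$ is deterministic, Lipschitz, positively 1-homogeneous, and satisfies $H(p)\ge|p|/\tau_1$. We now let
\[
c^*(e):=H(-e)\qquad\text{for }e\in\bbS^{d-1},
\]
which turns \eqref{1.3} into $v_t=H(\nabla v)$.

\subsection{Proof of Theorem \ref{T.1.2}}
Let $v_0$ be from \eqref{1.4}, and let $v$ and $v_k$ solve \eqref{2.1} with $H$ and $H_k$, respectively. Then $v_k\to v$ locally uniformly by \textbf{(V1)}. Write $\Theta:=\Theta^{A,c^*}$.

We first check that the zero level set of $v$ does not fatten (cf.\ \cite{BSS}), in the sense that
\begin{equation}\label{6.1}
v<0\qquad\text{on }([0,\infty)\times\bbR^d)\setminus\overline\Theta.
\end{equation}
This is trivial if $A=\emptyset$. Otherwise, suppose that $v(t,x)\ge0$ and let $h>0$. From $H(p)\ge|p|/\tau_1$, \textbf{(V2)}, \textbf{(V3)}, and \eqref{1.4} we get
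\[
v(h,y)\ge\max_{|y'-y|\le h/\tau_1}v_0(y')>\min\{v_0(y),0\}\qquad\text{for all }y\in\bbR^d.
\]
So on any closed ball we have $v(h)\ge\min\{v_0,0\}+\sigma$ for some $\sigma>0$. Since $\min\{v,0\}+\sigma$ is a solution, \textbf{(V2)} with a large enough ball yields $v(t+h,x)\ge\sigma>0$. As $h>0$ was arbitrary, $(t,x)\in\overline\Theta$, and \eqref{6.1} follows.

It now suffices to consider any sequence $\eps\to0$ along which $y_\eps\to y$ and $(t_\eps,x_\eps)\to(t,x)\notin\partial\Theta$, with $t_\eps\ge0$, and to show that $u_\eps(t_\eps,x_\eps+y_\eps)\to\chi_\Theta(t,x)$. Let
\[
w_\eps(s,X):=u_\eps(\eps s,\eps X),\qquad X_\eps:=\eps^{-1}(x_\eps+y_\eps),\qquad\phi_\eps(z):=v_0(\eps z-y).
\]
Then $w_\eps$ solves \eqref{1.1}, and the value in question is $w_\eps(t_\eps/\eps,X_\eps)$. Given $k\in\bbN$ and $t'>0$, let $n_\eps:=\lfloor t'/(\eps\tau_k)\rfloor$. Proposition \ref{P.4.2}(ii), applied to $\Phi_k$ and $v_0(\cdot-y)$, shows that
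\begin{equation}\label{6.2}
\Phi_k^{n_\eps}\phi_\eps\to v_k(t',x)\qquad\text{uniformly on }\bbZ^d\cap Q_{r_0}(X_\eps).
\end{equation}
Moreover, for any fixed $\delta>0$ and $k$, \eqref{1.4} and \eqref{1.5} show that for all small $\eps$,
\begin{equation}\label{6.3}
w_\eps(0)\ge\varphi_{\{\phi_\eps\ge\delta\}}\qquad\text{and}\qquad w_\eps(0)\le\eta_k\quad\text{outside of }Q_{r_0}(\{\phi_\eps\ge-\delta\}).
\end{equation}
Indeed, let $x':=\eps X-y_\eps$. If $X\in Q_{r_0}(\{\phi_\eps\ge\delta\})$, then $v_0(x')\ge\frac\delta2$ and so $x'\in A^0_{\psi(\eps)}$. And if $X\notin Q_{r_0}(\{\phi_\eps\ge-\delta\})$, then $v_0(x')\le-\frac\delta2$ and so $x'\notin B_{\psi(\eps)}(A)$.

Assume first that $(t,x)\in\Theta$. Pick $t'\in(0,t)$, $\delta>0$, and $k$ such that $v_k(t',x)>\delta$. For all small $\eps$, \eqref{6.2} shows that a lattice point $z_\eps$ nearest to $X_\eps$ belongs to $\Phi_k^{n_\eps}(\{\phi_\eps\ge\delta\})$. Hence $w_\eps(n_\eps\tau_k)\ge\varphi(\cdot-z_\eps)$ by \eqref{6.3} and Proposition \ref{P.5.1}(i). Since $t_\eps/\eps-n_\eps\tau_k\to\infty$, Lemma \ref{L.2.2}(ii) yields $w_\eps(t_\eps/\eps,X_\eps)\to1$.

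Assume now that $(t,x)\notin\overline\Theta$. By \eqref{6.1}, there are $t'>t$ and $\delta>0$ such that $v(t',x)<-\delta$. Take any $k$ so large that $v_k(t',x)<-\delta$ and $\lambda_k^3t<t'$. For all small $\eps$, we then have $\lambda_k^3t_\eps/\eps\le(n_\eps-1)\tau_k$, and \eqref{6.2} shows that $X_\eps\notin Q_{r_0}(\Phi_k^{n_\eps}(\{\phi_\eps\ge-\delta\}))$. Hence $w_\eps(t_\eps/\eps,X_\eps)\le2\eta_k$ by \eqref{6.3} and Proposition \ref{P.5.1}(ii). Since $k$ can be arbitrarily large, $w_\eps(t_\eps/\eps,X_\eps)\to0$, and the proof is finished.\qed

\end{document}
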